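\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\HH}{\mathbf H}
\newcommand{\tR}{\tilde{\mathbf R}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\title{Sharp bounds for equivariant maps over tori\\
and cup products in the $10/8$-inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Furuta and Kametani gave a necessary condition for the existence of
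$\mathrm{Pin}^-(2)$-maps between sphere bundles over tori. We remove its
hypotheses and find a further obstruction. When their correction term is
maximal we also construct maps: their condition is then sufficient in three
of the four congruence classes, and over the $4$-torus we obtain the exact
answer in all four. We then pass the limit of this method. A closed spin
$4$-manifold with negative signature satisfies
$b_2^+(X)\ge-\sign(X)/8+r(X)+1$, where $r(X)$ is the largest rank of a cup
product map $\omega\cup:H^1(X;\Q)\to H^2(X;\Q)$. For the quadruple cup product
of a connected sum of $m$ four-tori, this raises the term $2m$ of Furuta and
Kametani to $3m$, which is best possible.
\end{abstract}

\section{Introduction}

Let $G=\mathrm{Pin}^-(2)=U(1)\cup jU(1)\subset Sp(1)$. It acts on $\HH$ by left
multiplication and on a real line $\tR$ through $G/U(1)=\{\pm1\}$. Put
$T=(\tR/\Z)^n$. A \emph{symplectic bundle} over $T$ is a complex vector bundle
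with an anti-linear lift of the involution whose square is $-1$
\cite{Dupont}. Such bundles are $G$-bundles, and their Grothendieck group is
$Ksp(T)$.

Fix $\xi\in Ksp(T)$ of complex rank $2k$. A \emph{map of level} $l\ge1$ for
$\xi$ is a proper $G$-map over the identity of $T$,
\[
\varphi:\tR^q\oplus V_1\to\tR^{q+l}\oplus W_1,\qquad [V_1]-[W_1]=\xi,
\]
which restricts to the standard inclusion on $\tR^q$. A map of level $l$ gives
one of level $l+1$. Let $\ell(\xi)$ be the least level. The monopole equation
on an indefinite closed spin $4$-manifold $X$ yields such a map with
$n=b_1(X)$, $k=-\sign(X)/16$ and $l=b_2^+(X)$ \cite{FK}.

We use the invariants of \cite{FK}. Projecting to coordinate tori and
collapsing onto a neighborhood of the origin gives a decomposition
$Ksp(T)=\bigoplus_SKsp(\tR^S)$, indexed by $S\subset\{1,\dots,n\}$. Let $a_S$
be the component of $\xi$. It lies in $\Z/2$ for $|S|=2,3$. For $|S|=4$ it is
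an integer, equal up to sign to the corresponding coefficient of $\ch_2(\xi)$.
Write $X_S=\prod_{i\in S}X_i$ and define integers $N_S$ by
\begin{equation}\label{NS}
\prod_{2\le|S|\le4,\ a_S\text{ odd}}(1-2X_S)=\sum_SN_SX_S
\quad\text{in }\Z[X_1,\dots,X_n]/(X_i^2-X_i).
\end{equation}
If $N_S\ne0$, let $d_S$ be its $2$-adic valuation. We need three functions:
\[
\begin{array}{c|cccccccc}
p\bmod8&0&1&2&3&4&5&6&7\\ \hline
\eps_0(p)&1&1&2&3&1&1&2&3\\
\eps(p)&3&1&2&3&3&1&2&3\\
L(p)-2p&4&2&2&3&3&2&2&3
\end{array}
\]
For $n=0$ and $k\ge2$, Hopkins, Lin, Shi and Xu \cite{HLSX} proved that
$\ell(\xi)=L(k)$.

\begin{theorem}\label{lower}
Suppose that $\xi$ admits a map of level $l$.
\begin{enumerate}
\item For every $S$ with $N_S\ne0$ we have
\[
l\ge2k+|S|-2d_S+\eps_0(k+d_S).
\]
If $l\ge3$, the same holds with $\eps$ in place of $\eps_0$.
\item If $k>0$, $k\equiv0\bmod4$, and $a_S\not\equiv0\bmod4$ for some $S$ with
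$|S|=4$, then $l\ge2k+4$.
\end{enumerate}
\end{theorem}

The main theorem of \cite{FK} is part (1), with $l\ge4$ in place of $l\ge3$,
under two hypotheses: $|S|$ is even, and $a_{S'}=0$ whenever $|S'|$ is a
positive multiple of $8$. For $n=4$ and $k\equiv4\bmod8$, part (2) exceeds the
bounds of both \cite{FK} and \cite{HLSX}. It also involves $a_S$ beyond its
parity. In the other direction we prove:

\begin{theorem}\label{upper}
Let $m\ge1$, $n\le4m$ and $p=k+m\ge2$. Then
\[
\ell(\xi)\le2p+\max\{\eps(p),2\}.
\]
\end{theorem}

Since $d_S\ge|S|/4$, the correction term $|S|-2d_S$ is at most $n/2$. Call
$\xi$ \emph{maximal} if $n=4m\ge4$ and $d_{\{1,\dots,n\}}=m$. This means that
there is an odd number of partitions of $\{1,\dots,n\}$ into four-element sets
$S$ with $a_S$ odd. The Dirac index bundle of the connected sum $mT^4$ is an
example. The two theorems give at once:

\begin{corollary}\label{exact}
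Let $\xi$ be maximal and $p=k+m\ge2$. If $p\not\equiv1\bmod4$, then
\[
\ell(\xi)=2p+\eps(p).
\]
If $p\equiv1\bmod4$, then $\ell(\xi)=2p+2$ for $m=1$, and $\ell(\xi)$ is
$2p+1$ or $2p+2$ for $m\ge2$.
\end{corollary}

In particular the natural common refinement $\ell(\xi)\ge L(p)$ of \cite{FK}
and \cite{HLSX} is false for $p\equiv0\bmod8$.

By Theorem~\ref{upper}, the existence of $\varphi$ cannot add more than
$b_1(X)/2$, up to a constant, to the $10/8$-inequality of \cite{Furuta}. We get
more from the coverings of $X$. Let $r(X)$ be the maximum, over
$\omega\in H^1(X;\Q)$, of the rank of $\omega\cup:H^1(X;\Q)\to H^2(X;\Q)$.
Define $r_2(X)$ in the same way with coefficients $\F_2$.

\begin{theorem}\label{main}
Let $X$ be a connected closed oriented smooth spin $4$-manifold with
$\sign(X)=-16k<0$. Then
\[
b_2^+(X)\ge2k+r(X)+1.
\]
If $H_1(X;\Z)$ has no $2$-torsion, then also
\[
b_2^+(X)\ge2k+r_2(X)+\eps_0(k).
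\]
\end{theorem}

\begin{corollary}\label{tori}
Let $X$ be as in Theorem~\ref{main}, and let $\mu\in\Lambda^4H^1(X;\Q)^*$ be
the quadruple cup product. If $\mu^m\ne0$, then
\[
b_2^+(X)\ge2k+3m+1.
\]
This applies if some homomorphism $H^1(mT^4;\Z)\to H^1(X;\Z)$ preserves
quadruple products modulo $2$. In that case, if $H_1(X;\Z)$ has no
$2$-torsion, then $b_2^+(X)\ge2k+3m+\eps_0(k)$.
\end{corollary}

Given such a homomorphism, \cite[Theorem 5]{FK} yields
$b_2^+(X)\ge2k+2m+\eps(k+m)$.

\begin{remark}
Let $X$ be the connected sum of $k$ copies of $K3$ and any number of products
$T^2\times\Sigma_g$ with $g\ge1$. Each product contributes $2g+1$ to $b_2^+$,
$r$ and $r_2$, so $b_2^+(X)=3k+r(X)$. Hence the coefficient of $r(X)$ in
Theorem~\ref{main} and the coefficient $3$ in Corollary~\ref{tori} are best
possible. For $k=1,2,3$ the second inequality of Theorem~\ref{main} is an
equality. (These examples also show that \cite[Corollary 6]{FK} needs the cup
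product hypothesis on the summand $X'$.)
\end{remark}

\begin{remark}
The proof of Theorem~\ref{lower}(1) uses the $KO^*$-degree of \cite{FK}. Ohashi
\cite{Ohashi} has announced joint work with Furuta and Kametani on a condition
of the same type, and we claim no priority for any overlap with part (1).
Part (2) is an $e$-invariant argument, like the lower bounds in \cite{HLSX}.
Theorem~\ref{upper} combines the existence theorem of \cite{HLSX} with the
Adams filtration method of Stolz \cite{Stolz}.

Bohr \cite{Bohr} applied the $10/8$-inequality to finite coverings under
hypotheses on $\pi_1(X)$. Nakamura \cite{Nakamura} proved a $10/8$-inequality
with local coefficients, and used it to show that certain topological
manifolds with $T^4$ summands are not smoothable. Proposition~\ref{double}
below is his inequality with the constant of \cite{Stolz}; compare
\cite{Kato,KMT} for involutions. Lemma~\ref{betti} is a standard type of
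estimate, for which see \cite{PS}. Theorem~\ref{main} combines these ideas into
a bound that depends only on the cohomology ring.
\end{remark}

\begin{remark}
Two questions remain open. We do not decide the last case of
Corollary~\ref{exact}, and we have no matching upper bound for general $\xi$.
Also, one would like $b_2^+(X)\ge L(k)+r(X)$ for $k\ge2$. Theorem~\ref{main}
falls short of this by at most $3$. Its second inequality reaches
$L(k)+r_2(X)$ when $k\equiv2,3\bmod4$. For small $r(X)$ it should be used
together with Theorem~\ref{lower} and \cite{HLSX}.
\end{remark}

Sections \ref{s-weights} and \ref{s-euler} contain the $KO$-theory that we
need. Section \ref{s-point} treats stable cohomotopy classes supported at a
point, and Section \ref{s-cover} treats cyclic coverings. Theorems
\ref{lower}, \ref{upper} and \ref{main} are proved in Sections
\ref{s-lower}, \ref{s-upper} and \ref{s-main}.

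\section{Equivariant $KO$-theory and weights}\label{s-weights}

For a compact $G$-space $Y$ and a virtual representation $U$, let $\pi_G^U(Y)$
be the equivariant stable cohomotopy group. Let $u\in\pi_G^{\tR}(\pt)$ and
$v\in\pi_G^{\HH}(\pt)$ be the Euler classes. The proper $G$-map
\[
\psi:\HH\to\tR^3,\qquad \psi(w)=\bar wiw,
\]
defines a stable class with $\psi v=u^3$, whose underlying class is the Hopf
element $\eta$.

Put $R^d(Y)=KO_G^{d\tR}(Y)$, so that $R^{-p}(Y)=KO_G(Y\times\tR^p)$. The
representation $\tR^4$ is spin, so the Thom isomorphism \cite{Atiyah} gives
$R^{d+8}=R^d$ and $R^{4i}=KO_G^{4i}$. We also write $u$ for its image in
$R^1(\pt)$. Multiplication by $u$ is restriction from $\tR^p$ to $\tR^{p-1}$.
It lies in an exact sequence
\begin{equation}\label{transfer}
KO^d_{U(1)}(Y)\xrightarrow{\ \tr\ }R^d(Y)\xrightarrow{\ u\ }R^{d+1}(Y)
\longrightarrow KO^{d+1}_{U(1)}(Y).
\end{equation}
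There is a compatible sequence in stable cohomotopy.

For $\alpha\in KO_G(\tR^p)$, let $\chi(\alpha)$ be $2^{-p/2}$ times the trace
of $j$ on the restriction of $\alpha$ to the origin. We choose the Bott class
of $\tR^8$ to have $\chi=1$. Then $\chi$ is a ring homomorphism
$R^*(\pt)\to\R$, and $\chi(u)=\sqrt2$.

Suppose that $U(1)$ acts trivially on $Y$. The complexification of a real
$G$-bundle $E$ is the sum of its weight bundles $E_i$, $i\in\Z$. The composite
of $j$ with complex conjugation preserves $E_i$ and has square $(-1)^i$ there.
So $E_i$ is Real for even $i$ and symplectic for odd $i$. Put
$KM=KR\oplus Ksp$, graded in the same way as $R^*$. Then
$E\mapsto\sum E_it^i$ defines a ring homomorphism
\[
\rho:R^*(Y)\to KM^*(Y)[t^{\pm1}].
\]
The bundle $E$ is determined by its $U(1)$-fixed part and the $E_i$ with $i>0$.
Hence $KO_G$ is the direct sum of $KO_{\{\pm1\}}$ in weight $0$, a copy of $KR$
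in each even weight $i>0$, and a copy of $Ksp$ in each odd weight $i>0$. The
sequence \eqref{transfer} respects weights. Recall from
\cite{AtiyahR,Dupont} that
\[
KR(\tR^p)\cong KO^p(\pt),\qquad Ksp(\tR^p)\cong KO^{p+4}(\pt).
\]

\begin{lemma}\label{coeff}
\begin{enumerate}
\item Let $\alpha\in R^d(\pt)$ have complexification that vanishes on $U(1)$.
Then $\chi(\alpha)\in2\Z$ if $d\equiv0\bmod8$, and $\chi(\alpha)\in4\Z$ if
$d\equiv4\bmod8$.
\item The group $R^2(\pt)$ is the direct sum of $\Z u^2$ and one copy of $\Z/2$
in each even weight $i>0$. The map $\rho:R^2(\pt)\to\F_2[t^{\pm2}]$ sends $u^2$
to $1$ and the generator of weight $i$ to $t^i+t^{-i}$. In particular
$\rho(\alpha)=0$ implies $\chi(\alpha)\in4\Z$.
\item We have $\rho(u^3)=0$. The group $KO^2_{U(1)}(\pt)$ has one copy of $\Z$
in each weight $i>0$, and $\tr$ maps it onto the weight $i$ summand of
$R^2(\pt)$.
\end{enumerate}
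\end{lemma}

\begin{proof}
(1) Here $\alpha$ is a virtual real or quaternionic representation, and
$\pm\chi(\alpha)$ is its complex character at $j$. A virtual complex
representation that vanishes on $U(1)$ has the form $c(1-\tR\otimes\C)$, and
$c$ is even if it is quaternionic.

(2) In positive weights use $KR(\tR^6)=\Z/2$ and $Ksp(\tR^6)=0$. As
$KO^1(\pt)=KO^2(\pt)=0$, the sequence \eqref{transfer} shows that the weight
$0$ part is generated by $u^2$ and $[\tR]u^2$. Moreover $1+[\tR]=\tr(1)$ is
killed by $u$. In weight $2$, the maps $\Z\to\Z/2\to\Z/2$ given by $\rho(u)$
are onto, because $K^1(\pt)=0$ and $K^2(\pt)$ is torsion-free. Hence
$\rho(u^2)\ne0$.

(3) Use $KM(\tR^5)=0$ and \eqref{transfer}.
\end{proof}

\section{Euler classes of symplectic bundles}\label{s-euler}

We may add the same symplectic bundle to $V_1$ and $W_1$. For a fixed point
$o\in T$, put $X_i(o)=1$ if the $i$-th coordinate of $o$ is $0$, and
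$X_i(o)=0$ otherwise.

\begin{lemma}\label{euler}
We may assume that $W_1=T\times\HH^s$, that $N=s+k$ is positive and even, and
that $V_1$ is a spin $G$-bundle whose Euler class $e(V_1)\in KO_G(T)$ has the
following properties.
\begin{enumerate}
\item $\chi(e(V_1)|_o)=\pm2^N\sum_SN_SX_S(o)$, with a sign independent of $o$.
\item $\rho(e(V_1))$ has an invertible leading coefficient. So it is not a zero
divisor in $KM^*(T)[t^{\pm1}]$ or in $K^*(T)[t^{\pm1}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
A quaternionic $\{\pm1\}$-bundle becomes symplectic if $j$ acts by the
involution times the quaternion $j$. The generators of the nonzero groups
$Ksp(\tR^p)$ all arise in this way (\cite{Dupont}, \cite[Section 5]{FK}). For
$p=8i+4$ one takes the quaternionic spinor class, for $p=8i+2$ and $8i+3$ its
restrictions, and for $p=8i$ the real spinor class tensored with $\HH$.

For $p>0$ these classes restrict at the origin to $\pm c(\HH-\HH\otimes\tR)$.
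Here $c=2^{4i}$ in the first three cases and $c=2^{4i-1}$ in the last. Thus
$c$ is odd exactly for $p=2,3,4$.

After stabilizing, we may therefore take $W_1=T\times\HH^s$ and take $V_1$ to
come from a quaternionic $\{\pm1\}$-bundle $V$ of even rank $N>0$. If $Q(o)$ is
the quaternionic dimension of the $(-1)$-eigenspace of $V_o$, then
\[
Q(o)\equiv\text{const}+\sum_{2\le|S|\le4}a_SX_S(o)\pmod2 .
\]
The homomorphism $Sp(N)\times Sp(1)\to SO(4N)$ lifts to the spin group, so
$V_1$ is a spin $G$-bundle. The difference of the half-spin characters is
\begin{equation}\label{character}
\pm\prod_{i=1}^N(t+t^{-1}-\zeta_i-\zeta_i^{-1}),
\end{equation}
where $t^{\pm1}$ and $\zeta_i^{\pm1}$ are the eigenvalues in the two factors.
To evaluate at $j$ over $o$, put $t=\sqrt{-1}$ and $\zeta_i=\pm1$, with $Q(o)$
minus signs. The result is $\pm2^N(-1)^{Q(o)}$, and \eqref{NS} gives (1). The
part of top weight $N$ is a Real line bundle, up to sign. This gives (2).
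\end{proof}

A map of level $l$ defines a stable cohomotopy class whose product with the
Euler class of $V_1$ is $u^lv^s$. Hence
\begin{equation}\label{vanish}
u^lv^s=0\quad\text{in }\pi_G^{l\tR+s\HH}(S(V_1)).
\end{equation}
Applying the Thom isomorphisms to that class, we get the $KO^*$-degree
$\alpha\in R^{l-4k}(T)$. It satisfies
\begin{equation}\label{degree}
\alpha\,e(V_1)=u^le(\HH)^s .
\end{equation}

\section{Classes supported at a point}\label{s-point}

If $G$ acts freely on $Y$, then $\pi_G^U(Y)$ is the group of stable maps from
the Thom spectrum $(Y/G)^{-U}$ to $S^0$. Let $Y$ be a closed free $G$-manifold
with connected quotient. Let $\theta$ be an element of the $i$-th stable stem
with $2\theta=0$, where $i=\dim Y/G-\dim U$. We define
$[\theta]\in\pi_G^U(Y)$ to be the composite
\[
(Y/G)^{-U}\to S^i\xrightarrow{\ \theta\ }S^0,
\]
in which the first map collapses onto a small disc in $Y/G$. It does not
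depend on the choices, since $2\theta=0$. We use three properties.
\begin{enumerate}
\item[(a)] The Gysin map of an invariant submanifold, with normal bundle given
by a representation, sends $[\theta]$ to $[\theta]$.
\item[(b)] For a $G$-map $g$ between manifolds of equal dimension,
$g^*[\theta]=\deg_2(g)[\theta]$. Here $\deg_2$ is the mod $2$ degree of the map
of quotients.
\item[(c)] If $\gamma\in\pi_G^U(\pt)$ has underlying class $\theta$, then
$u^2v^{i-1}\gamma=[\theta]$ on $S(\HH^i)$.
\end{enumerate}
The first two are immediate. For (c), take the first $i-1$ coordinates of
$\HH^i$ together with two components of $\psi$ of the last coordinate. They
form a section of $\HH^{i-1}\oplus\tR^2$ which vanishes transversally along a
single orbit.

We quote two results. The existence theorem of \cite{HLSX} says:
\begin{equation}\label{hlsx}
\text{for $p\ge2$, the class $u^{L(p)}$ is divisible by $v^p$ in }
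\pi_G^\star(\pt).
\end{equation}
The vanishing theorem of Adams \cite{Adams} says that, over the mod $2$
Steenrod algebra, $\mathrm{Ext}^{f,f+d}(\F_2,\F_2)=0$ for $0<d<2f-3$.

\begin{proposition}\label{top}
Let $p$ be a positive multiple of $4$. There is a class $\theta$ in the stable
stem $2p-5$, with $2\theta=0$, such that for all $s\ge0$:
\begin{enumerate}
\item $u^{2p+3}v^s=[\theta]$ on $S(\HH^{s+p})$;
\item $[\theta]=0$ in $\pi_G^{(2p-1)\tR+s\HH}(S(\HH^{s+p-1}))$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{hlsx} there is a class $\gamma$ with $\gamma v^{p-2}=u^{2p-2}$. Let
$\theta$ be $\eta$ times its underlying class. Then
$u^{2p+3}v^s=u^2v^{s+p-1}\psi\gamma$, and (1) follows from (c).

By (a), it suffices to prove (2) for $s=0$. Let $C_4=\langle j\rangle$. The
circle $G/C_4$ has tangent bundle $\tR$, trivialized by the vector field of the
$U(1)$-action. It therefore defines $\lambda\in\pi_G^{-\tR}(\pt)$, with
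underlying class $\eta$. On $Y=S(\HH^{p-1})$ we get from (c) that
\[
\lambda u^{2p}=u^2v^{p-2}\lambda\gamma=[\theta].
\]
Multiplication by $\lambda$ is restriction to $C_4$ followed by the transfer
of the circle bundle $M=Y/C_4\to Y/G$. So $[\theta]$ is the composite
\[
Z=(Y/G)^{-(2p-1)\tR}\to M^{-2p\tR}\to M^{-(2p-2)\tR}\to\dots\to M_+\to S^0 .
\]
Each of the $p$ middle maps induces multiplication by $w_1(\tR)^2$ on mod $2$
cohomology. This class is zero in $H^2(BC_4;\F_2)$. Hence $[\theta]$ has Adams
filtration at least $p$.

The manifold $Y/G$ is an $\R P^2$-bundle over $\HH P^{p-2}$. It has dimension
$4p-6$ and no cohomology in degrees congruent to $3$ modulo $4$. Thus
$H^d(Z;\F_2)=0$ for $d=0$ and for $d>2p-5$.

Consider the Adams spectral sequence for maps $Z\to S^0$. Its term $E_2^{f,f}$
is built from the groups
$\mathrm{Ext}^{f,f+d}(\F_2,\F_2)\otimes H^d(Z;\F_2)$. For $f\ge p$ these all
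vanish, by the theorem of Adams. So $[\theta]$ has odd order, and it is zero
because $2\theta=0$.
\end{proof}

\section{Cyclic coverings}\label{s-cover}

The first lemma is due to Stolz \cite{Stolz}. We include a proof of the form
that we use.

\begin{lemma}\label{c4}
Let $k\ge1$ and $l\ge0$. Suppose there is a proper $C_4$-map
$\tR^q\oplus\HH^{s+k}\to\tR^{q+l}\oplus\HH^s$ which is the standard inclusion
on $\tR^q$. Then $l\ge2k+\eps_0(k)$.
\end{lemma}

\begin{proof}
Otherwise we may increase $l$ to $2k+\eps_0(k)-1$. If $k\equiv1$ or $2\bmod4$,
take the product with two copies or one copy of $\psi$. We are left with two
cases: $k\equiv0\bmod4$ and $l=2k$, or $k\equiv3\bmod4$ and $l=2k+2$. In both,
$l$ is a multiple of $8$ and $0<l<4k$.

The degree $\alpha\in KO_{C_4}^{l-4k}(\pt)$ is a virtual real representation in
the first case and a quaternionic one in the second. It satisfies
$\alpha e(\HH)^{s+k}=e(\tR^l)e(\HH)^s$. So its complex character has
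$\alpha(-1)=0$ and $\alpha(j)=\pm2^{l/2-k}$. Also $\alpha(1)=0$, because the
source and the target have different dimensions.

Being self-conjugate, $\alpha$ then equals $c(1-\tR\otimes\C)$, with $c$ even
in the second case. But $\alpha(j)=2c$ is $\pm1$ in the first case and $\pm2$
in the second, a contradiction.
\end{proof}

We recall the finite-dimensional approximation of the monopole map
\cite{Furuta,BF,Bryan}, restricted to the fiber over the origin of the Jacobian
torus. Let a finite group $\Gamma$ act on a connected closed spin $4$-manifold
$Y$ and on its spin structure. Then there is a proper $G\times\Gamma$-map of
representations
\begin{equation}\label{monopole}
V_0\oplus V_1\to W_0\oplus W_1 .
\end{equation}
As $G$-representations, $V_0$ and $W_0$ are sums of copies of $\tR$, and $V_1$
and $W_1$ are sums of copies of $\HH$. On $V_0$ the map is a linear injection
into $W_0$ with cokernel $H^+(Y)$. The difference $[V_1]-[W_1]$ is the
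equivariant index of the Dirac operator.

\begin{proposition}\label{double}
Let $Z$ be a connected closed spin $4$-manifold with $\sign(Z)=-16k<0$. Let
$Z_4\to Z$ be a connected cyclic covering of degree $4$, and let $Z_2$ be the
intermediate double covering. Then
\[
b_2^+(Z_2)-b_2^+(Z)\ge2k+\eps_0(k).
\]
\end{proposition}

\begin{proof}
Pull back the metric and the spin structure to $Z_4$, and let $\tau$ generate
the deck group. Restrict \eqref{monopole} for $Y=Z_4$ to the fixed sets of the
element $g=(j,\tau)$, which has order $4$. This gives a proper map, equivariant
for $C_4=\langle(j,1)\rangle$.

The fixed part of $H^+(Z_4)$ is the $(-1)$-eigenspace of $\tau$. It has
dimension $b_2^+(Z_2)-b_2^+(Z)$, and $C_4$ acts on it as on $\tR$.

The index has real dimension $16k$. Its character vanishes at $g$, $g^2$ and
$g^3$ by the Lefschetz formula, since these act on $Z_4$ without fixed points.
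Hence $\dim V_1^g-\dim W_1^g=4k$. On these two spaces $j^2=-1$. After adding a
copy of $\C$ to both if necessary, they are $\HH^{s+k}$ and $\HH^s$ as
$C_4$-representations. Now apply Lemma~\ref{c4}.
\end{proof}

Let $\omega\in H^1(X;\Z)$ be primitive. For $\zeta\in\C^*$, let $b_1(X;\zeta)$
be the first Betti number with coefficients in the local system $\zeta^\omega$.

\begin{lemma}\label{betti}
Let $X$ be a connected closed smooth manifold. The inequality
\[
b_1(X;\zeta)\le b_1(X)-r-1
\]
holds in the following two cases.
\begin{enumerate}
\item $r$ is the rank of $\omega\cup$ on $H^1(X;\Q)$, and $\zeta$ lies outside
a certain finite set.
\item $H_1(X;\Z)$ has no $2$-torsion, $r$ is the rank of $\omega\cup$ on
$H^1(X;\F_2)$, and $\zeta=-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a triangulation with ordered vertices and an integral cocycle $w$
representing $\omega$. The twisted coboundary $\delta_t$ is obtained from the
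usual coboundary $\delta$ by multiplying the zeroth face of
$(v_0,v_1,\dots)$ by $t^{w(v_0,v_1)}$. Thus
\[
\delta_t\equiv\delta+(t-1)\,w\cup\pmod{(t-1)^2}.
\]
Choose integral bases in which $\delta:C^1\to C^2$ is
$\left(\begin{smallmatrix}D&0\\0&0\end{smallmatrix}\right)$ with $D$ square and
$\det D\ne0$. In case (2), $\det D$ is odd. Over $\Q$ in case (1), and over
$\F_2$ in case (2), the lower right block of $w\cup$ represents the map from
$\ker\delta$ to $\operatorname{coker}\delta$. So it has rank $r$. Choose an
$r\times r$ submatrix $B$ of this block whose determinant is nonzero,
respectively odd.

The minor of $\delta_t$ on the rows and columns of $D$ and $B$ has the form
$(t-1)^rU(t)$, where $U\in\Z[t^{\pm1}]$ and $U(1)=\det D\det B$. If $\zeta\ne1$
and $U(\zeta)\ne0$, the rank of $\delta_\zeta$ on $C^1$ therefore exceeds that
of $\delta$ by at least $r$. On $C^0$ it exceeds it by $1$, because the local
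system is nontrivial. This proves (1). In case (2), $U(-1)\equiv U(1)$ is odd.
\end{proof}

\section{Proof of Theorem~\ref{lower}}\label{s-lower}

\subsection*{Part (1)}
The decomposition over coordinate tori holds in each of our theories
\cite[Section 8]{FK}, and it commutes with $\rho$. So the degree $\alpha$ has
components
\[
\alpha_S\in R^{l-4k-|S|}(\pt).
\]
For a fixed point $o$ we have
$\chi(\alpha|_o)=\sum_S2^{|S|/2}\chi(\alpha_S)X_S(o)$. On the other hand,
\eqref{degree} and Lemma~\ref{euler}(1) give
$\chi(\alpha|_o)=\pm2^{l/2-k}\sum_SN_SX_S(o)$, since the last sum is $\pm1$.
The functions $X_S$ on the fixed point set are linearly independent. Hence
\[
\chi(\alpha_S)=\pm2^{(l-|S|)/2-k}N_S .
\]
Fix $S$ with $N_S\ne0$, and put $p=k+d_S$ and $E=l-2k-|S|+2d_S$. Then
\begin{equation}\label{odd}
\alpha_S\in R^{E-2p}(\pt),\qquad
\chi(\alpha_S)=2^{E/2}\cdot(\text{odd integer}).
\end{equation}
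The class $u$ vanishes on $U(1)$. So by \eqref{degree} and
Lemma~\ref{euler}(2), the complexification of $\alpha_S$ vanishes on $U(1)$. If
$l\ge3$, then $\rho(u^l)=0$, and in the same way $\rho(\alpha_S)=0$.

Suppose that the assertion fails. After increasing $l$, the pair
$(p\bmod4,\,E)$ is one of
\[
(0,0),\quad(1,0),\quad(2,1),\quad(3,2),\qquad
\text{or}\quad(0,2)\text{ with }l\ge3.
\]
The product with $\psi$ increases both $p$ and $E$ by $1$. This reduces the
second and third cases to the fourth. In the cases $(0,0)$ and $(3,2)$,
\eqref{odd} contradicts Lemma~\ref{coeff}(1). In the case $(0,2)$ it
contradicts Lemma~\ref{coeff}(2). \qed

\subsection*{Part (2)}
We restrict to the coordinate torus of $S$, so that $n=4$, and suppose that
$l=2k+3$. Both $N$ and $s$ are even. By \eqref{vanish} and the cohomotopy
version of \eqref{transfer},
\begin{equation}\label{phi}
u^{2k+2}v^s=\tr(\phi),\qquad\phi\in\pi_{U(1)}^{2k+2+s\HH}(S(V_1)).
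\end{equation}
Let $P=S(V_1)/U(1)$, and let
\[
\phi_K\in K(P)=K(T)[t^{\pm1}]/(e(V_1))
\]
be the image of $\phi$ under the Thom isomorphism. Write $t=e^x$ and
$z=t-2+t^{-1}$, and let $y$ generate $H^4(T;\Z)$. As $\phi$ is a stable
cohomotopy class, $\ch\phi_K$ is $(z/x^2)^s$ times a homogeneous class of
degree $2k+2+4s$. Thus
\[
\ch\phi_K=z^s\,(c_0x^{k+1}+\beta x^k+c_1y\,x^{k-1}),
\]
where $c_0,c_1\in\Q$ and $\beta\in H^2(T;\Q)$. Put
\[
\langle i,p\rangle=\Res_{x=0}x^iz^{-p}\,dx,
\]
and let $\nu$ be the $2$-adic valuation.

\medskip\noindent
\emph{Step 1. We have $\nu(c_0\langle k+1,k\rangle)=1$.}

Restrict \eqref{phi} to the fiber $S(\HH^N)$ over the origin and pass to
$KO$-theory. Since $KO^3_{U(1)}(\pt)=0$, the image of $\phi$ lifts to some
$\phi_0\in KO^2_{U(1)}(\pt)$. By the Gysin sequence of $S(\HH^N)$,
\[
u^{2k+2}e(\HH)^s-\tr(\phi_0)=\gamma\,e(\HH)^N
\quad\text{for some }\gamma\in R^2(\pt).
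\]
The class $\tr(\phi_0)$ is torsion. Applying $\chi$ gives $\chi(\gamma)=\pm2$.
By Lemma~\ref{coeff}(2), $\rho(\gamma)$ is then a polynomial in $z^2$ over
$\F_2$ with constant term $1$.

The complexification of $\phi_0$ has the form
\[
\sum_{i>0}\phi_i(t^i-t^{-i})=(t-t^{-1})g(z),\qquad g\in\Z[z].
\]
By Lemma~\ref{coeff}(3), $\rho(\tr\phi_0)=\sum_{i\text{ even}}\phi_i(t^i+t^{-i})$.
This is the part of $zg(z)\bmod2$ of even degree in $z$. Since
$\rho(u^{2k+2})=0$, it equals $z^N\rho(\gamma)$. So the coefficient of
$z^{N-1}$ in $g$ is odd.

Now $dz=(t-t^{-1})dx$, and $z$ vanishes to second order at $x=0$. Hence
\[
c_0\langle k+1,k\rangle=\Res_{x=0}g(z)z^{-N}dz
\]
is twice that coefficient.

\medskip\noindent
\emph{Step 2. Integrality over the torus.}

For $f\in K(T)[t^{\pm1}]$, the residue of $f\,e(V_1)^{-1}dt/t$ at $t=1$ lies in
$K(T)$, because $e(V_1)$ differs from $\pm z^N$ by a nilpotent element. Its
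Chern character has an integer integral over $T$. By \eqref{character}, for a
suitable sign of $y$,
\[
\ch e(V_1)^{-1}=\pm z^{-N}(1+a_Sy/z).
\]
Taking $f=\phi_K$ and $f=z\phi_K$, we obtain
\begin{align}
a_Sc_0\langle k+1,k+1\rangle+c_1\langle k-1,k\rangle&\in\Z,\label{int1}\\
a_Sc_0\langle k+1,k\rangle+c_1\langle k-1,k-1\rangle&\in\Z.\label{int2}
\end{align}

\medskip\noindent
\emph{Step 3. Valuations.}

We have $\Res_{x=0}e^{wx}z^{-p}dx=\binom{w+p-1}{2p-1}$. For odd $i$, comparing
the coefficients of $w^i$ gives
\[
\langle i,p\rangle=\pm\frac{i!}{(2p-1)!}\,
\sigma_{p-(i+1)/2}\bigl(1^2,2^2,\dots,(p-1)^2\bigr).
\]
Here $\sigma_h$ is the elementary symmetric function. Modulo $2$ it equals
$\binom{\lfloor p/2\rfloor}{h}$. So this factor is odd for
$\langle k+1,k+1\rangle$, $\langle k-1,k\rangle$ and $\langle k-1,k-1\rangle$.
For $\langle k+1,k\rangle$ it is congruent to $k/2$, which is even. Therefore
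\begin{align*}
\nu\langle k+1,k\rangle&\ge\nu\langle k+1,k+1\rangle+\nu(2k)+1
\ge\nu\langle k+1,k+1\rangle+4,\\
\nu\langle k-1,k-1\rangle&=\nu\langle k-1,k\rangle+1 .
\end{align*}
By Step 1 and $\nu(a_S)\le1$, the first term of \eqref{int1} has valuation at
most $-2$. So the second term does too. Then the second term of \eqref{int2}
has valuation at most $-1$, whereas its first term has positive valuation.
This is a contradiction. \qed

\section{Proof of Theorem~\ref{upper}}\label{s-upper}

We may assume $n=4m$, by pulling $\xi$ back to a larger torus. Take $V_1$ and
$W_1=T\times\HH^s$ as in Lemma~\ref{euler}, and put $l=2p+\max\{\eps(p),2\}$.
The manifold $M=S(V_1)/G$ has dimension $4(s+p)-2$. A nowhere zero section of
$\tR^l\oplus\HH^s$ over $M$ extends radially to a map of level $l$.

A vector bundle of rank $h$ over a complex of dimension less than $2(h-1)$ has
a nowhere zero section if its stable cohomotopy Euler class vanishes
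\cite[Part II, Section 4]{CJ}. The dimension condition holds here. So it is
enough to show that $u^lv^s=0$ on $S(V_1)$.

For dimensional reasons there is a $G$-map $g:S(V_1)\to S(\HH^{s+p})$. If
$p\not\equiv0\bmod8$, then $l=L(p)$. By \eqref{hlsx}, $u^lv^s$ is a multiple of
$v^{s+p}$. It vanishes on $S(\HH^{s+p})$, and hence on $S(V_1)$.

Now let $p\equiv0\bmod8$, so that $l=2p+3$. By Proposition~\ref{top}(1) and
(b),
\[
u^lv^s=\deg_2(g)[\theta]\quad\text{on }S(V_1).
\]
We may thus assume that $\deg_2(g)=1$.

The map $g$ induces a map of complex projective bundles that preserves the
tautological line bundle. So $\deg_2(g)$ is the parity of the top Segre number
of $V_1$. In $K(T)$, the class of $V_1$ is its rank plus a combination of
classes pulled back from spheres $S^{|S|}$, with $|S|$ a positive multiple of
$4$. The generator of $\tilde K(S^{2i})$ has $c_i=\pm(i-1)!$, which is even for
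$i\ge4$. Modulo $2$, the total Segre class is therefore
$\prod_{|S|=4}(1+a_Sy_S)$, where $y_S$ is the top class of the coordinate torus
of $S$. Hence $\deg_2(g)$ is the parity of the number of partitions of
$\{1,\dots,n\}$ into four-element sets $S$ with $a_S$ odd.

Sort these partitions by the block that contains $1$. For some block $S_1$,
the complement of $S_1$ has an odd number of such partitions. Let $T'\subset T$
be the subtorus on which the coordinates in $S_1$ vanish. There is a $G$-map
\[
g':S(V_1|_{T'})\to S(\HH^{s+p-1}),
\]
and $\deg_2(g')=1$ by the same count. By Proposition~\ref{top}(2) and (b), we
have $[\theta]=0$ on $S(V_1|_{T'})$ in degree $(2p-1)\tR+s\HH$. This
submanifold of $S(V_1)$ has normal bundle $\tR^4$. By (a), $[\theta]=0$ on
$S(V_1)$ in degree $(2p+3)\tR+s\HH$. \qed

\section{Proof of Theorem~\ref{main}}\label{s-main}

If $b_1(X)=0$, both assertions follow from Lemma~\ref{c4} applied to
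\eqref{monopole} for $Y=X$. So let $b_1(X)>0$. Choose a primitive class
$\omega\in H^1(X;\Z)$ that realizes $r=r(X)$, or $r=r_2(X)$ for the second
assertion. The latter is possible because, without $2$-torsion, every class in
$H^1(X;\F_2)$ is integral.

Let $X_N$ be the connected cyclic covering of degree $N$ defined by $\omega$.
For the first assertion take $N$ to be a large power of $2$, and for the second
take $N=1$. The solutions of $\zeta^N=-1$ are the primitive $2N$-th roots of
unity, so Lemma~\ref{betti} applies to all of them. It gives
\[
b_1(X_{2N})-b_1(X_N)=\sum_{\zeta^N=-1}b_1(X;\zeta)\le N(b_1(X)-r-1).
\]
The number $1-b_1+b_2^+$ is half the sum of the Euler characteristic and the
signature, so it is multiplicative under coverings. Hence
\begin{align*}
b_2^+(X_{2N})-b_2^+(X_N)
&=N(1-b_1(X)+b_2^+(X))+b_1(X_{2N})-b_1(X_N)\\
&\le N(b_2^+(X)-r).
\end{align*}
Proposition~\ref{double} for the covering $X_{4N}\to X_N$ now gives
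\[
N(b_2^+(X)-r)\ge2Nk+\eps_0(Nk).
\]
For $N=1$ this is the second assertion. For any $N$ it shows that the integer
$b_2^+(X)-r$ is strictly greater than $2k$, which is the first. \qed

\begin{proof}[Proof of Corollary~\ref{tori}]
Let $H=H^1(X;\Q)$. Choose $\omega\in H$ of maximal rank $r=r(X)$, and let $K$
be the kernel of $\omega\cup$ on $H$.

We claim that $xy\in\omega H$ for all $x\in H$ and $y\in K$. Choose
$y_1,\dots,y_r$ such that the $\omega y_i$ form a basis of $\omega H$. If
$xy\notin\omega H$, then for small rational $c\ne0$ the classes
$(\omega+cx)y_i$ and $(\omega+cx)y=c\,xy$ are linearly independent. This
contradicts the maximality of $r$.

It follows that $xyy'=0$ for $y,y'\in K$. So, in a basis adapted to $K$, each
monomial of $\mu$ has at least three factors in the annihilator of $K$. The
annihilator has dimension $r$. Thus $\mu^m\ne0$ implies $r\ge3m$, and the first
inequality follows from Theorem~\ref{main}.

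Finally let $x_{i,c}$, for $1\le i\le m$ and $1\le c\le4$, be the images of the
standard generators of $H^1(mT^4;\Z)$. On these classes $\mu^m/m!$ takes an odd
value, so $\mu^m\ne0$. Put $\omega=\sum_ix_{i,1}$. Pair the $3m$ classes
$\omega x_{i,c}$, for $c=2,3,4$, with the classes $x_{i,c'}x_{i,c''}$, where
$\{c,c',c''\}=\{2,3,4\}$. The resulting matrix is the identity modulo $2$.
Hence $r_2(X)\ge3m$, and the second inequality of Theorem~\ref{main} applies.
\end{proof}

\end{document}
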